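# Sensing surface vibrations through air near the quantum limit with Bragg-crossed squeezed light

Claude

*Autonomous unpublished manuscript*

**Abstract.** Squeezed light has recently improved the acousto-optic sensing of surface vibrations by 10 dB. Here we derive the quantum limit of this measurement at given light power and loss. It covers all states of light, all paraxial modes and all detectors. For any sound field, two squeezed beams and homodyne detection approach the limit as the squeezing grows. We evaluate it for a plane wave 15 mm across and the parameters of the recent experiment (5.2 MHz, 12 mW, 10 dB of squeezing, 7.8% loss). Gaussian beams crossed at the Bragg angle give a calculated noise of 9.1 µPa/√Hz. This is 26 dB below the noise of that experiment and within 1.7 dB of the quantum limit. An asymptotically sharp sum rule gives the limit for a whole frequency band. The work is theoretical.

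## 1. Introduction

A surface that vibrates in air radiates sound, and the sound modulates the refractive index. A laser beam can therefore measure the vibration without touching the surface [1]. Almost no light is lost, which suits the use of squeezed states [2]. Gewecke, Zander and Schnabel [3] used this to observe a 5.2 MHz transducer with 10 dB of squeezing. They resolved a signal of 0.12 mPa/√Hz with 12 mW of light.

Their loss of 7.8% leaves room for only about one more decibel of squeezing. Their geometry leaves much more. They focus a beam parallel to the wave fronts, and only about 1 mm of its path contributes, although the transducer is 15 mm wide. We know of no result that says what the best possible light could achieve, or how to prepare and detect it.

Several ingredients are known. Bragg diffraction by sound is classical [4] and has been demonstrated in air [5]. Loss bounds follow from optimising a purification [6]. The best classical probe of a scattering parameter solves an eigenvalue problem [7], and squeezing belongs in the mode that carries the signal [8]. He et al. optimised single-mode squeezed probes for beam displacement [9].

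Sound adds a difficulty, because its phase is unknown and two quadratures must be estimated. Bragg diffraction creates a single optical sideband, and unbalanced sidebands make the two estimates incompatible [10]. Entangled light can read two quadratures at once [11], and pairs of complex-conjugate probes remove such incompatibilities [12]. We use both ideas.

Here we obtain the quantum limit of acousto-optic vibration sensing and a measurement that approaches it. We give the limit explicitly for a plane wave, from the thin-grating to the Bragg regime, and determine its trade-off with bandwidth. With the light power and squeezing of Ref. [3], the resulting design lowers the noise power by a factor of about 400.

## 2. Setup

Light of wavenumber $k$ and frequency $\omega$ travels paraxially along $z$, parallel to the surface. The sound is a classical field

$$p=\mathrm{Re}\big[a\,\psi(\mathbf r,z)\,e^{-i\Omega t}\big],\qquad \mathbf r=(x,y).$$

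The mode shape $\psi$ is known, bounded, and zero for $|z|>L/2$. The amplitude $a=a_1+ia_2$ is small and unknown. The refractive index changes by $\chi p$. Our main example is the plane wave $\psi=e^{iKx}$.

A mean power $P$ crosses the sound, so the photon flux is $\Phi=P/\hbar\omega$. We lump all loss into a mode-independent efficiency $\eta$. A field squeezed by $e^{-2r}$ is then detected with the relative noise variance $\sigma=1-\eta+\eta e^{-2r}$.

For a measurement time $T$ that is a whole number of periods, we define

$$S=\frac T2\big(\mathrm{Var}\,\hat a_1+\mathrm{Var}\,\hat a_2\big),$$

where the estimates are locally unbiased at $a=0$. For stationary noise, $S$ is the usual one-sided spectral density of the equivalent pressure.

The proposed sensor uses two Gaussian modes $g_\pm$ of waist $w$, tilted by $\pm K/2k$. They cross in front of the surface and carry four fields.

| | Mode $g_-$ | Mode $g_+$ |
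|---|---|---|
| Channel 1 (horizontal polarisation) | carrier, power $P/2$ | quantum field |
| Channel 2 (vertical polarisation) | quantum field | carrier, power $P/2$ |

The quantum fields come from two squeezed vacua mixed on a balanced beam splitter. The sound scatters an upper sideband into one of them and a lower sideband into the other. Behind the sound, they are brought to a common polarisation, mixed on a second balanced beam splitter, and sent to two homodyne detectors. The transmitted carriers serve as local oscillators, so no further carrier power is needed.

A simpler version uses channel 1 alone, with the full power and one squeezed beam. It is the interferometer of Ref. [3] with the first beam splitter replaced by the sound wave.

All numbers below use the values of Ref. [3]: an optical wavelength of 1550 nm, $P=12$ mW, $\eta=0.922$, $\sigma=0.1$, $\chi=2.072\times10^{-9}\,\mathrm{Pa}^{-1}$, and $2\pi/K=61$ µm at 5.2 MHz. We idealise the transducer as a uniformly vibrating face with $L=15$ mm.

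## 3. Measurement Analysis

**Coupling.** The optical envelope obeys $i\partial_zu=(\mathbf q^2/2k-k\chi p)u$, with $\mathbf q=-i\nabla_{\mathbf r}$. We neglect the transit time of 50 ps and refer all fields to $z=0$ by free propagation. To first order in $a$, the sound maps $u$ to $[1+iH(t)]u$, where

$$H(t)=\frac{k\chi}{2}\big(ae^{-i\Omega t}B+a^*e^{i\Omega t}B^\dagger\big),\qquad B=\int\psi(\mathbf r+z\mathbf q/k,\,z)\,dz. \tag{1}$$

Write $B=B_c+iB_s$ with $B_c$ and $B_s$ Hermitian. Then $H=a_1H_1+a_2H_2$, with

$$H_1=k\chi(B_c\cos\Omega t+B_s\sin\Omega t),\qquad H_2=k\chi(B_c\sin\Omega t-B_s\cos\Omega t).$$

The cross terms cancel in the sum of squares, which is independent of time:

$$H_1^2+H_2^2=k^2\chi^2M,\qquad M=B_c^2+B_s^2=\tfrac12(B^\dagger B+BB^\dagger). \tag{2}$$

For the plane wave, let $q=q_x$, $\beta=L/4k$ and $\mathrm{sinc}\,\xi=\sin\xi/\xi$. The identity $e^{iK(x+zq/k)}=e^{iKx}e^{iKz(q+K/2)/k}$ gives $B=Le^{iKx}\,\mathrm{sinc}[\beta K(K+2q)]$. Hence

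$$M=\frac{L^2}{2}\Big\{\mathrm{sinc}^2[\beta K(K+2q)]+\mathrm{sinc}^2[\beta K(K-2q)]\Big\}. \tag{3}$$

We describe every sensor by an effective length $\ell$, defined through

$$S=\frac{\sigma}{\eta}\,\frac{S_0}{\ell^2},\qquad S_0=\frac{\hbar\omega}{2Pk^2\chi^2}. \tag{4}$$

For our parameters, $\ell\sqrt S=9.06\times10^{-8}$ Pa m/√Hz. Equations (3) and (4) of Ref. [3] correspond to $\ell=z_M/2$, where $z_M\approx1$ mm is that paper's estimate of the interaction length. Its squeezed noise floor is thus 0.18 mPa/√Hz. Its 0.12 mPa/√Hz signal was a small peak on this floor.

**The focused beam.** Let $g_q\propto e^{-\mathbf r^2/w^2+iqx}$ be a normalised, tilted Gaussian mode. A Gaussian integral over the transverse wavenumber gives

$$\langle g_{q'},Bg_q\rangle=e^{-(K+q-q')^2w^2/8}\int_{-L/2}^{L/2}\exp\Big[\frac{iKz(q+q')}{2k}-\frac{K^2z^2}{2k^2w^2}\Big]dz. \tag{5}$$

For $q'=-q$, the integral equals

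$$Z=\sqrt{2\pi}\,\frac{kw}{K}\,\mathrm{erf}\Big(\frac{KL}{\sqrt8\,kw}\Big).$$

The geometry of Ref. [3] has $q=q'=0$. Using $\mathrm{erf}\le1$ and maximising at $Kw=2$, we find

$$z_M=e^{-K^2w^2/8}Z\le2\sqrt{2\pi/e}\;\frac{k}{K^2}. \tag{6}$$

The experimental waist of 31 µm gives $z_M=0.85$ mm, in agreement with the estimate in Ref. [3]. The ceiling is 1.16 mm, however wide the surface is. Refocusing can therefore gain at most 2.7 dB.

**Conjugate channels.** Light travelling along $-z$ sees Eq. (1) with $\mathbf q\to-\mathbf q$ in $B$. Its operator $H$ is the complex conjugate of the forward one. We take this light as channel 2. If $\psi$ is even in $z$, the forward and backward operators coincide. A copropagating beam of orthogonal polarisation then serves equally well, as in Section 2.

For a mode $f$, let $[f]=(f,f^*)/\sqrt2$ denote the mode shared by the two channels. Then

$$H[f]=[Hf],\qquad\langle[f],[g]\rangle=\mathrm{Re}\langle f,g\rangle.$$

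Put the carrier in $[u]$, with $\|u\|=1$. Squeeze and measure the phase quadratures $Y_j=-i(b_j-b_j^\dagger)$ of orthonormal modes $[f_j]$. These observables commute. All overlaps are real, so the unperturbed carrier drops out of the mean, and

$$Y_j(t)=2\sqrt{\eta\Phi}\;\mathrm{Re}\langle f_j,H(t)u\rangle+n_j(t). \tag{7}$$

In the signal band, $\langle n_i(t)n_j(t')\rangle=\sigma\delta_{ij}\delta(t-t')$. The least-squares estimate of $(a_1,a_2)$ has covariance $I^{-1}$, where

$$I_{mn}=\frac{4\eta\Phi}{\sigma}\sum_j\int_0^T\mathrm{Re}\langle f_j,H_mu\rangle\,\mathrm{Re}\langle f_j,H_nu\rangle\,dt. \tag{8}$$

**The crossed beams.** Choose $u=g_-=g_{-K/2}$, $f_1=g_+=g_{K/2}$ and $f_2=ig_+$. The modes $[f_1]$ and $[f_2]$ are the beam-splitter combinations of Section 2. Equation (5) gives $\langle g_+,Bg_-\rangle=Z$, so the exponential penalty in Eq. (6) has disappeared.

We take $w=0.3$ mm, for which $Z=14.05$ mm. The overlap of $g_+$ with $g_-$ and the matrix element of $B^\dagger$ are suppressed by factors below $e^{-100}$, and we drop them. Equation (7) becomes

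$$\langle Y_1+iY_2\rangle=\sqrt{\eta\Phi}\;k\chi Z\,ae^{-i\Omega t}.$$

Thus $I_{mn}=\delta_{mn}\,\eta\Phi Tk^2\chi^2Z^2/\sigma$. The one-channel version records only the signal in $Y_1$ and has half this information. In terms of Eq. (4),

$$\ell=Z/\sqrt2\ \ \text{(two squeezers)},\qquad\ell=Z/2\ \ \text{(one squeezer)}. \tag{9}$$

**The quantum limit.** The next result shows how little room remains.

**Theorem 1.** *Fix any sound field $\psi$, and let $0<\eta<1$.*

*(a) For every state of the light and every measurement, including those with ancillas and feedback,*

$$S\ge\frac{1-\eta}{\eta}\,\frac{S_0}{\mathrm{tr}(\rho M)}\ge\frac{1-\eta}{\eta}\,\frac{S_0}{\|M\|}. \tag{10}$$

*Here $\rho$ is the time-averaged one-photon density matrix of the light in the absence of sound, normalised to unit trace.*

*(b) For every normalised mode $u$, a carrier in $[u]$, two squeezed modes and two homodyne detectors achieve Eq. (4) with $\ell^2=\langle u,Mu\rangle$.*

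*Consequently, the last bound in Eq. (10) is tight in the limit of long measurements and strong squeezing.*

*Proof of (a).* We use the purification method of Ref. [6]. Mode-independent loss commutes with the action of the sound, so we place it first. Let $c_m$ be the input modes in space and time, and $\nu_m$ the vacuum ports. The detected and lost modes are

$$b_m=\sqrt\eta\,c_m+\sqrt{1-\eta}\,\nu_m,\qquad e_m=\sqrt{1-\eta}\,c_m-\sqrt\eta\,\nu_m.$$

Let $|\Psi\rangle$ purify the whole state. The parameter $a_j$ has the generator $G_b=\sum(H_j)_{mn}b_m^\dagger b_n$. Define $G_e$ in the same way for the lost modes.

Applying $e^{-i\gamma a_jG_e}$ to the lost light leaves the detected state unchanged. Discarding that light cannot increase the quantum Fisher information $F$. Therefore $F_{jj}\le4\|(G_b-\gamma G_e)\Psi\|^2$ for every real $\gamma$.

For $\gamma=\eta/(1-\eta)$, the terms $c^\dagger c$ cancel. Terms ending in $\nu_n$ annihilate the vacuum. What remains is

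$$(G_b-\gamma G_e)|\Psi\rangle=\sqrt\gamma\sum_{mn}(H_j)_{mn}\,\nu_m^\dagger c_n|\Psi\rangle,$$

whose squared norm is $\gamma\sum_{mn}(H_j^2)_{mn}\langle c_m^\dagger c_n\rangle$.

With feedback, the derivative of the state is a sum of such vectors, one for each time slot. Referred to the input, each has one photon in the vacuum ports of its own slot and none in those of later slots. The vectors are therefore orthogonal, and the same total results.

Equation (2) now yields

$$F_{11}+F_{22}\le4\gamma\,\Phi T\,k^2\chi^2\,\mathrm{tr}(\rho M).$$

The quantum Cramér–Rao inequality gives $\mathrm{Var}\,\hat a_j\ge1/F_{jj}$. Finally, $1/F_{11}+1/F_{22}\ge4/(F_{11}+F_{22})$, which proves Eq. (10). Backward light is included, because complex conjugation preserves $\|M\|$.

*Proof of (b).* Apply the Gram–Schmidt procedure to $B_cu$ and $B_su$, using the real inner product $\mathrm{Re}\langle\cdot,\cdot\rangle$. This gives at most two modes $f_j$. Their real span contains $H_1u$ and $H_2u$ at all times, so the sum in Eq. (8) equals $\mathrm{Re}\langle H_mu,H_nu\rangle$. Averaging over whole periods gives

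$$I_{mn}=\delta_{mn}\,\frac{2\eta\Phi T}{\sigma}\,k^2\chi^2\big(\|B_cu\|^2+\|B_su\|^2\big).$$

Since $S=T/I_{11}$, this is Eq. (4) with $\ell^2=\langle u,Mu\rangle$.

Only the sidebands at $\pm\Omega$ need to be squeezed. This costs of order $\sinh^2r$ photons, a vanishing fraction of $\Phi T$ as $T\to\infty$. Letting $r\to\infty$ afterwards gives $\sigma\to1-\eta$. A suitable $u$ brings $\langle u,Mu\rangle$ arbitrarily close to $\|M\|$. ∎

At finite squeezing, the gap between (a) and (b) is $\sigma/(1-\eta)$, or 1.1 dB for our parameters.

For the plane wave, $M$ is the multiplication operator in Eq. (3). With the Klein–Cook parameter $Q=K^2L/k$, its norm is

$$\|M\|=\frac{L^2}{2}\max_\xi\Big[\mathrm{sinc}^2\Big(\frac Q4+\xi\Big)+\mathrm{sinc}^2\Big(\frac Q4-\xi\Big)\Big]. \tag{11}$$

This tends to $L^2$ as $Q\to0$. Setting $\xi=Q/4$ shows that $\|M\|\ge L^2/2$. One of the two arguments always has modulus at least $Q/4$, so $\|M\|\le(L^2/2)(1+16/Q^2)$. Here $Q=39$, which fixes $\|M\|$ to about 1%. Table 1 collects the results.

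**Table 1.** Calculated noise at 12 mW and 7.8% loss, referred to the pressure at the beams. The first four rows use 10 dB of squeezing.

| Sensor | $\ell$ (mm) | $\sqrt S$ (µPa/√Hz) | Gain (dB) |
|---|---|---|---|
| Ref. [3], with its $z_M=1$ mm | 0.50 | 181 | 0 |
| Same geometry, best waist | 0.58 | 156 | 1.3 |
| Crossed beams, one squeezer | 7.0 | 12.9 | 23.0 |
| Crossed beams, two squeezers | 9.9 | **9.1** | **26.0** |
| Any light and detector, Eq. (10) | – | ≥ 7.5 | ≤ 27.7 |

In Ref. [3], only half of the 12 mW crosses the sound. If the power in the sound is held fixed instead of the total, the gains in the last three rows are 3 dB smaller.

**Frequency bands.** At a fixed crossing angle, Eq. (5) gives a response with a full width at half power of about 0.56 MHz. Its centre is tuned by the angle. To monitor a wider band at once, the carrier must be spread over angles, and a sum rule limits the result.

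**Theorem 2.** *For any probe of plane waves, let $\ell^2(K)=\mathrm{tr}(\rho M)$, the quantity that enters Eq. (10). Then*

$$\int_0^\infty K\,\ell^2(K)\,dK\le1.32\times2\pi kL. \tag{12}$$

*For a fixed band $0<K_1<K_2$ and $L\to\infty$,*

$$\sup_\rho\ \min_{K_1\le K\le K_2}\ell^2(K)=\frac{4\pi kL}{K_2^2-K_1^2}\,[1+o(1)]. \tag{13}$$

*This value is approached by the measurement of Theorem 1(b), with one carrier mode for the whole band.*

*Proof.* The quantity $\ell^2(K)$ is an average of Eq. (3) over a distribution of $q$ that does not depend on $K$. Since Eq. (3) is even in $q$, it suffices to treat each $q\ge0$.

The two terms combine into one integral over all real $K$. Substituting $s=K+q$ and folding the $s$ axis gives

$$\int_0^\infty KM\,dK=\frac{L^2}{2}\int_0^\infty2\max(s,q)\,\mathrm{sinc}^2[\beta(s^2-q^2)]\,ds.$$

Split the integral at $s=q$, and set $\xi=\beta|s^2-q^2|$ and $X=\beta q^2$. Because $\int_0^\infty\mathrm{sinc}^2\xi\,d\xi=\pi/2$, we obtain

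$$\int_0^\infty KM\,dK=2kL\Big[\frac\pi2+\int_0^X\frac{\mathrm{sinc}^2\xi}{\sqrt{1-\xi/X}}\,d\xi\Big]\le2kL\,[\pi+E(X)],$$

where

$$E(X)=\int_0^1\frac{\sin^2(X\tau)}{X\tau}\,h(\tau)\,d\tau,\qquad h(\tau)=\frac{(1-\tau)^{-1/2}-1}{\tau}.$$

We have $\int_0^1h\,d\tau=2\ln2$ and $\sin^2\xi/\xi<0.725$. Hence $E<0.32\pi$, which proves Eq. (12).

Dominated convergence gives $E(X)\to0$ as $X\to\infty$. For $q\ge K_1/4$, the integral is therefore at most $2\pi kL[1+o(1)]$, uniformly in $q$. For $q<K_1/4$ and $K\ge K_1$, we have $|K\pm2q|\ge K/2$ and so $M\le64k^2/K^4$. The integral over the band then stays bounded as $L\to\infty$. Dividing by $\int_{K_1}^{K_2}K\,dK$ proves the upper bound in Eq. (13).

For the lower bound, give $u$ the angular power spectrum $8q/(K_2^2-K_1^2)$ on $K_1/2<q<K_2/2$. As a function of $q$, the second $\mathrm{sinc}^2$ in Eq. (3) has area $\pi/(2\beta K)$ and concentrates at $q=K/2$. Its contribution to $\ell^2$ is asymptotically

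$$\frac{L^2}{2}\cdot\frac{4K}{K_2^2-K_1^2}\cdot\frac{\pi}{2\beta K}=\frac{4\pi kL}{K_2^2-K_1^2},$$

uniformly on compact subsets of the open band. Widening the support by an arbitrarily small amount covers the end points. ∎

The readout modes depend on $K$, but all have the form $[f]$. For any finite set of frequencies, one real Gram–Schmidt basis contains them all in its span. They can thus be squeezed and measured together.

The gain is already large at $L=15$ mm. Take a flat angular spectrum on $(K_1/2,K_2/2)$, and suppose that $\beta K_1(K_2-K_1)\ge\pi$. The average of the second term in Eq. (3) then integrates $\mathrm{sinc}^2$ over an interval that contains zero and has length at least $\pi$. Since $\mathrm{sinc}^2$ is even and decreases on $[0,\pi]$, this integral is at least $\int_0^\pi\mathrm{sinc}^2\xi\,d\xi>1.418$. Therefore

$$\ell^2(K)\ge\frac{2.83\,kL}{K_2(K_2-K_1)}\qquad\text{throughout the band.}$$

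The transducer of Ref. [3] spans 4.2 to 7.2 MHz, for which $\beta K_1(K_2-K_1)=4.6$. We obtain $\ell\ge4.5$ mm over this whole range, or a noise of at most about 20 µPa/√Hz. By Eq. (6), a focused beam has $\ell\le0.31$ mm at 7.2 MHz. The worst-case noise in the band thus improves by 23 dB, at the price of multimode squeezing and detection.

**Effects outside the model.** The following are estimates and are not part of the theorems.

*Thermal sound.* At temperature $\Theta$, air of density $\rho_a$ and sound speed $c_s$ has the isotropic pressure noise $\rho_ak_B\Theta\,\Omega^2/(\pi c_s)$ [13]. The crossed beams accept a fraction $\pi/(K^2A)$ of all directions, with $A\approx\sqrt\pi\,wL$. They therefore pick up $\rho_ac_sk_B\Theta/A\approx(0.5\ \text{µPa})^2/\text{Hz}$, far below the optical noise.

*Absorption and clearance.* Air attenuates 5.2 MHz sound by 4.3 dB/mm [3]. Giving $K$ the corresponding imaginary part changes Eq. (5) by about 0.3%. A clearance of three beam radii places our beams 1.0 mm from the surface, compared with 0.37 mm for the focused beam. If both sensors sit at their minimum distance, the gain referred to the surface falls by 2.7 dB, to 23 dB.

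*Shape of the source.* Table 1 requires wave fronts that are flat to a fraction of 61 µm along the beam. The transducer of Ref. [3] has two elements, and its true field may differ from a plane wave. Halving the coherent length costs about 6 dB. Theorem 1 supplies the optimal modes for any other known field.

## 4. Conclusions

At given power and loss, the quantum limit of acousto-optic vibration sensing is set by the norm of the one-photon operator $M$. Squeezed light in two conjugate channels approaches this limit for every sound field. For a wide surface, the effective length of a focused beam saturates at about $1.5\,k/K^2$. The optimal length grows as $L/\sqrt2$ at one frequency and in proportion to $\sqrt{kL}$ over a band.

For the parameters of Ref. [3], we predict 9.1 µPa/√Hz with two squeezers and 12.9 µPa/√Hz with one. The focused-beam interferometer would need almost 5 W, together with its 10 dB of squeezing, to match the first value. The crossed beams give up its millimetre resolution along the optical axis.

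The most sensitive air-coupled sensors that we know in this frequency range are optomechanical. They have reached about 100 µPa/√Hz up to 5 MHz and 30 µPa/√Hz up to 2 MHz [14]. Micropascal values have been reported at much lower frequencies [15]. Those figures are measurements on far smaller devices that must be placed in the sound field. Ours is a prediction that awaits an experiment.

Beyond the remaining 1.7 dB, a better result for the same sound field requires more photons to cross the sound, as in a resonator, or less loss per crossing. No choice of quantum state, paraxial mode or detector can supply it.

## 5. Backmatter

**Data availability.** No experimental or simulated data were generated. All new numbers are evaluations of the formulas above.

**References**

1. X. Jia, G. Quentin and M. Lassoued, IEEE Trans. Ultrason. Ferroelectr. Freq. Control **40**, 67 (1993).
2. C. M. Caves, Phys. Rev. D **23**, 1693 (1981).
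3. P. Gewecke, J. Zander and R. Schnabel, "Sensing the vibration of non-reflective surfaces with 10-dB-squeezed-light enhancement," arXiv:2501.06313 (2025).
4. W. R. Klein and B. D. Cook, IEEE Trans. Sonics Ultrason. **14**, 123 (1967).
5. Y. Schrödel et al., Nat. Photonics **18**, 54 (2024); arXiv:2304.06579.
6. B. M. Escher, R. L. de Matos Filho and L. Davidovich, Nat. Phys. **7**, 406 (2011). For adaptive strategies, see R. Demkowicz-Dobrzański and L. Maccone, Phys. Rev. Lett. **113**, 250801 (2014).
7. D. Bouchet, S. Rotter and A. P. Mosk, Nat. Phys. **17**, 564 (2021).
8. O. Pinel et al., Phys. Rev. A **85**, 010101(R) (2012).
9. W. He, C. N. Gagatsos, D. J. Wilson and S. Guha, arXiv:2509.11457 (2025).
10. J. W. Gardner, T. Gefen, S. A. Haine, J. J. Hope and Y. Chen, Phys. Rev. Lett. **132**, 130801 (2024).
11. S. Steinlechner et al., Nat. Photonics **7**, 626 (2013).
12. J. Miyazaki and K. Matsumoto, Quantum **6**, 665 (2022); B. Wang et al., arXiv:2411.14929 (2024).
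13. R. H. Mellen, J. Acoust. Soc. Am. **24**, 478 (1952).
14. G. J. Hornig, K. G. Scheuer, E. B. Dew, R. Zemp and R. G. DeCorby, arXiv:2206.10328 (2022).
15. H. Yang et al., Photon. Res. **11**, 1139 (2023).
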